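\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{$t$-designs from principal minors \\ by expanding one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Greaves and Suda gave a condition on characteristic polynomials under which the $k$-subsets with a prescribed principal minor form a $t$-design.
We give a short proof of their theorem, including the formula for the index, by expanding one determinant in two ways and taking an average.
The only property of determinants that we need is linearity in the rows.
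The same identity yields a converse, the $3$-designs attached to conference matrices, and both of their criteria for partially balanced incomplete block designs.
\end{abstract}

\section{Introduction}

\subsection{Background}

A $k$-uniform hypergraph on $v$ vertices is a \textbf{$t$-$(v,k,\lambda)$ design} if all $t$-subsets of the vertex set lie in the same positive number $\lambda$ of hyperedges.
Gunderson and Semeraro~\cite{GunSem} obtained a family of $3$-designs from Paley tournaments, and Belkouche et al.~\cite{BBLZ} showed that the hyperedges can be recognised from the $4\times4$ principal minors of a skew-symmetric matrix.
Greaves and Suda~\cite{GS} developed this into a general construction.
Given a $v\times v$ matrix $A$, they consider the hypergraph $\mathfrak H_A(v,k,a)$ on $\{1,\dots,v\}$ whose hyperedges are the $k$-subsets that index a principal minor equal to $a$.
Their main theorem gives a spectral condition for $\mathfrak H_A(v,k,a)$ to be a $t$-design.
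Its applications include conference matrices, equiangular tight frames, and doubly regular tournaments.

The proof in \cite{GS} has four steps.
Coefficients of characteristic polynomials are written as sums of minors (Lemma~1.6 there), and these sums are converted into the numbers of hyperedges that \emph{avoid} a given set (Corollary~1.7).
An inclusion-exclusion lemma then gives the numbers of hyperedges that \emph{contain} a given set (Lemma~2.1), and a double count determines $\lambda$.
Another route is available from earlier work of Attas, Boussa\"iri, and Souktani~\cite[Lemma~2.3 and the proof of Theorem~4.2]{ABS}; see also \cite[Proposition~2.4]{BSTZ}.
They show that the sum of the minors containing a given set is constant, and they delegate the passage from avoiding to containing to a combinatorial lemma of Pouzet~\cite{Pouzet}.

\subsection{Main results and their consequences}

Our aim is to prove the following theorem without that passage.

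\begin{theorem}[Greaves and Suda {\cite[Theorem~2.2]{GS}}; synopsis of Theorem~\ref{thm:des}]
\label{thm:synopsis}
Suppose that the $k\times k$ principal minors of a $v\times v$ complex matrix $A$ take exactly two values, one of which is $a$.
If, for each $i\in\{0,1,\dots,t\}$, the characteristic polynomials of the principal submatrices of order $v-i$ all have the same coefficient of $x^{v-k-i}$, then $\mathfrak H_A(v,k,a)$ is a $t$-design.
\end{theorem}

The idea is as follows.
Start from $xI-A$ and erase the $x$ from the diagonal positions in a set $\beta$.
We can view the result either as $-A$ with $x$ added outside $\beta$, or as $xI-A$ with $x$ subtracted inside $\beta$.
From the first point of view, its determinant lists the principal minors that contain $\beta$.
From the second, it lists the characteristic polynomials in the hypothesis.
Comparing one coefficient replaces the first three steps above, and the hyperedges avoiding a set are never counted.

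The ingredients are classical.
The first of the two expansions is the formula that Kulesza and Taskar~\cite[Theorem~2.1]{KT} use for determinantal point processes.
The use of sums of minors containing a set comes from \cite{ABS}, and our final average is the double count of \cite{GS}.
The identity that we obtain could also be derived by inclusion-exclusion.
Our contribution is the observation that it drops out of a single determinant, so that no separate combinatorial lemma is required.

\subsection{Organisation}

The complete proof consists of Lemma~\ref{lem:expand} and Section~\ref{sec:proof}, and it depends on no outside result.
The rest of the paper records further uses of the same identity.
Section~\ref{sec:converse} contains a converse, Section~\ref{sec:conf} treats conference matrices, and Section~\ref{sec:pbibd} deals with partially balanced designs.
We close in Section~\ref{sec:open} with a question.

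\subsection{Notation}

We write $[v]=\{1,\dots,v\}$ and $\binom{[v]}{k}$ for the set of its $k$-subsets.
For $\alpha\subseteq[v]$, put $\overline\alpha=[v]\setminus\alpha$, and let $E_\alpha$ be the diagonal $\{0,1\}$-matrix of order $v$ with ones in the positions belonging to $\alpha$.
The principal submatrix of $A$ on $\alpha$ is $A[\alpha]$, and the empty matrix has determinant $1$.

Fix a $v\times v$ complex matrix $A$ and an integer $k\in\{0,1,\dots,v\}$.
Following \cite{GS}, let $D_A(k)$ be the set of $k\times k$ principal minors of $A$, and let $c_A(\gamma,k)$ be the coefficient of $x^{v-k-|\gamma|}$ in $\det(xI-A[\overline\gamma])$, which is $0$ if the exponent is negative.
For $\beta\subseteq[v]$, let $\lambda_a(\beta)$ be the number of hyperedges of $\mathfrak H_A(v,k,a)$ that contain $\beta$, and set
\[
\sigma(\beta):=\sum_{\alpha\in\binom{[v]}{k},\ \alpha\supseteq\beta}\det(A[\alpha]).
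\]

\subsection{Preliminaries}

We need one standard expansion, which we prove for completeness.

\begin{lemma}\label{lem:expand}
Let $M$ be a $v\times v$ matrix over $\mathbb C[x]$, let $z\in\mathbb C[x]$, and let $\delta\subseteq[v]$. Then
\[
\det(M+zE_\delta)=\sum_{\gamma\subseteq\delta}z^{|\gamma|}\det(M[\overline\gamma]).
\]
\end{lemma}
\begin{proof}
For $j\in\delta$, row $j$ of $M+zE_\delta$ is row $j$ of $M$ plus $z$ times the $j$-th unit vector.
Expand by linearity in these rows.
The term in which the second summand is chosen exactly for $j\in\gamma$ is $z^{|\gamma|}\det(M[\overline\gamma])$.
\end{proof}

\section{Designs from one determinant}\label{sec:des}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{lemma}\label{lem:key}
For every $\beta\subseteq[v]$, we have
\[
(-1)^k\sigma(\beta)=\sum_{\gamma\subseteq\beta}(-1)^{|\gamma|}c_A(\gamma,k).
\]
\end{lemma}
\begin{proof}
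Apply Lemma~\ref{lem:expand} to each side of the matrix equation
\[
-A+xE_{\overline\beta}=(xI-A)-xE_\beta.
\]
Writing $\alpha=\overline\gamma$ on the left, we obtain
\begin{equation}\label{eq:two}
\sum_{\alpha\supseteq\beta}(-1)^{|\alpha|}\det(A[\alpha])\,x^{v-|\alpha|}
=\sum_{\gamma\subseteq\beta}(-x)^{|\gamma|}\det(xI-A[\overline\gamma]).
\end{equation}
Now compare the coefficients of $x^{v-k}$.
\end{proof}

Here is the full statement of the theorem of Greaves and Suda.
We omit their assumption that $A$ is diagonalisable, which is not needed in their proof either.

\begin{theorem}\label{thm:des}
Let $t$, $v$, and $k$ be positive integers, and suppose that a $v\times v$ complex matrix $A$ satisfies
\begin{enumerate}
\item[(1)] $D_A(k)=\{a,b\}$ with $a\neq b$;
\item[(2)] $\left\{c_A(\gamma,k) \; : \; \gamma\in\binom{[v]}{i}\right\}=\{c_i\}$ for each $i\in\{0,1,\dots,t\}$.
\end{enumerate}
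Then $\mathfrak H_A(v,k,a)$ is a $t$-$(v,k,\lambda)$ design with
\[
\lambda=\frac{(-1)^k\binom kt}{(a-b)\binom vt}\,c_0-\frac{b}{a-b}\binom{v-t}{k-t}.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:key} and (2), $\sigma$ is constant on the $t$-subsets, so it equals its average over them.
Each $k$-subset contains $\binom kt$ of them, so this average is $\sigma(\emptyset)\binom kt/\binom vt$, and $\sigma(\emptyset)=(-1)^kc_0$ by Lemma~\ref{lem:key}.
Hence, by (1), every $t$-subset $\beta$ satisfies
\[
(a-b)\lambda_a(\beta)+b\binom{v-t}{k-t}=\sigma(\beta)=(-1)^kc_0\binom kt\Big/\binom vt .
\]
Solving for $\lambda_a(\beta)$ gives the result.
\end{proof}

\begin{remark}\label{rem:range}
The index $\lambda$ is positive.
Indeed, if $t\geqslant k$, then Lemma~\ref{lem:key} would make $\sigma(\beta)=\det(A[\beta])$ constant on the $k$-subsets, contrary to (1).
Thus $t<k$, and there is at least one hyperedge since $a\in D_A(k)$.
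\end{remark}

\subsection{A converse}\label{sec:converse}

Assumptions (1) and (2) also force $t<v-k$, because $c_A(\gamma,k)=(-1)^k\det(A[\overline\gamma])$ when $|\gamma|=v-k$.
The range of $t$ in the next corollary therefore covers every instance of Theorem~\ref{thm:des}.
The implication from (iii) to (i) can also be deduced from \cite[Lemma~2.3]{ABS}.

\begin{corollary}\label{cor:converse}
Suppose that $D_A(k)=\{a,b\}$ with $a\neq b$, and that $1\leqslant t\leqslant\min(k,v-k)$.
The following are equivalent.
\begin{enumerate}
\item[(i)] $\mathfrak H_A(v,k,a)$ is a $t$-design.
\item[(ii)] Assumption (2) of Theorem~\ref{thm:des} holds.
\item[(iii)] $c_A(\gamma,k)$ is the same for all $\gamma\in\binom{[v]}{t}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Statement (ii) implies (i) by Theorem~\ref{thm:des}, and it contains (iii).

Assume (i).
Since $\sum_{j\notin\beta}\lambda_a(\beta\cup\{j\})=(k-|\beta|)\lambda_a(\beta)$, the function $\lambda_a$ is constant on the $i$-subsets for each $i\leqslant t$.
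Hence so is $\sigma$.
Lemma~\ref{lem:key} expresses $c_A(\beta,k)$ in terms of $\sigma(\beta)$ and the values $c_A(\gamma,k)$ with $\gamma\subsetneq\beta$, so (ii) follows by induction on $i$.

Assume (iii).
For $|\gamma|\leqslant t$, Lemma~\ref{lem:key} applied to $A[\overline\gamma]$ and the empty set shows that $(-1)^kc_A(\gamma,k)$ is the sum of the $k\times k$ principal minors of $A[\overline\gamma]$.
Thus, for $|\gamma|<t$,
\[
\sum_{j\notin\gamma}c_A(\gamma\cup\{j\},k)=(v-k-|\gamma|)\,c_A(\gamma,k).
\]
The factor $v-k-|\gamma|$ is nonzero, so (ii) follows by downward induction on $i$.
\end{proof}

\subsection{3-designs from conference matrices}\label{sec:conf}

In applications, the determinant in \eqref{eq:two} can be evaluated directly.
Put $R=(xI-A)^{-1}$, so that $(xI-A)-xE_\beta=(I-xE_\beta R)(xI-A)$.
Outside $\beta$, the rows of $I-xE_\beta R$ agree with those of $I$.
Therefore
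\begin{equation}\label{eq:small}
\sum_{\alpha\supseteq\beta}(-1)^{|\alpha|}\det(A[\alpha])\,x^{v-|\alpha|}=\det(xI-A)\,\det\big((I-xR)[\beta]\big).
\end{equation}
This is the calculation behind Macchi's formula for inclusion probabilities~\cite{Macchi}; see \cite[Theorem~2.2]{KT}.
We use it to recover designs from \cite[Examples~2.3 and~2.4]{GS} without computing the spectrum of any large proper submatrix.

\begin{example}\label{ex:conf}
Let $S$ be a \textbf{conference matrix} of order $v\geqslant6$, so that $S$ has zero diagonal, entries $\pm1$ elsewhere, and $SS^{\mathsf T}=(v-1)I$.
Suppose that $S^{\mathsf T}=\varepsilon S$ with $\varepsilon=\pm1$, and put $w=\varepsilon(v-1)$.
Since $S^2=wI$ and $S$ has trace $0$, we have $\det(xI-S)=(x^2-w)^{v/2}$ and $I-xR=-(wI+xS)/(x^2-w)$.
For $|\beta|=3$, the right side of \eqref{eq:small} is therefore
\[
(x^2-w)^{v/2-3}\left(-\det(S[\beta])\,x^3+3(v-1)x^2-w^3\right).
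\]
Taking $k=4$ and reading off the coefficient of $x^{v-4}$ gives $\sigma(\beta)=3(v-1)$.
\begin{itemize}
\item If $\varepsilon=-1$, then each $4\times4$ principal minor is the square of a Pfaffian, which is a sum of three terms $\pm1$.
The minor is thus $1$ or $9$, and $8\lambda_9(\beta)+(v-3)=3(v-1)$.
Hence $\mathfrak H_S(v,4,9)$ is a $3$-$(v,4,v/4)$ design.
\item If $\varepsilon=1$, then each such minor equals $3-2(p+q+r)$, where $p$, $q$, and $r$ are the products of the entries along the three $4$-cycles.
Since $pqr=1$, the minor is $-3$ or $5$, and $8\lambda_5(\beta)-3(v-3)=3(v-1)$.
Hence $\mathfrak H_S(v,4,5)$ is a $3$-$(v,4,3(v-2)/4)$ design.
\end{itemize}
\end{example}

\section{Partially balanced incomplete block designs}\label{sec:pbibd}

Let $P_1,\dots,P_d$ be a partition of $\binom{[v]}{2}$.
We call a $k$-uniform hypergraph on $[v]$ \textbf{partially balanced} with indices $\lambda_1,\dots,\lambda_d$ if all vertices have the same degree and each pair in $P_j$ lies in exactly $\lambda_j$ hyperedges.
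When the $P_j$ are the classes of a symmetric association scheme, this is a partially balanced incomplete block design.
The next statement contains \cite[Theorem~3.8]{GS}.
It also contains \cite[Theorem~3.1]{GS}, on choosing $c\notin D_A(k)$ and $\eta_j=0$.

\begin{theorem}\label{thm:pbibd}
Let $A$ be a $v\times v$ complex matrix and let $a$, $b$, $c$ be distinct. Suppose that
\begin{enumerate}
\item[(1)] $D_A(k)\subseteq\{a,b,c\}$;
\item[(2)] $c_A(\gamma,k)$ equals $c_0$ for $\gamma=\emptyset$, $c_1$ for $|\gamma|=1$, and $c_2(j)$ for $\gamma\in P_j$;
\item[(3)] $\mathfrak H_A(v,k,c)$ is partially balanced with indices $\eta_1,\dots,\eta_d$.
\end{enumerate}
Then $\mathfrak H_A(v,k,a)$ is partially balanced with indices
\[
\frac{1}{a-b}\left((-1)^k\big(c_0-2c_1+c_2(j)\big)-b\binom{v-2}{k-2}-(c-b)\eta_j\right),\qquad j\in[d].
\]
\end{theorem}
\begin{proof}
By (1), every $\beta\subseteq[v]$ satisfies
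\[
\sigma(\beta)=(a-b)\lambda_a(\beta)+(c-b)\lambda_c(\beta)+b\binom{v-|\beta|}{k-|\beta|}.
\]
By Lemma~\ref{lem:key} and (2), $(-1)^k\sigma(\beta)$ equals $c_0-c_1$ when $|\beta|=1$ and $c_0-2c_1+c_2(j)$ when $\beta\in P_j$.
Solve for $\lambda_a(\beta)$ using (3).
\end{proof}

\section{Concluding remarks}\label{sec:open}

Lemma~\ref{lem:key} places no restriction on $D_A(k)$.
It determines $\sum_m m\,\lambda_m(\beta)$, where $m$ runs over $D_A(k)$, and $\sum_m\lambda_m(\beta)$ is a binomial coefficient.
These two equations determine two unknowns, which explains assumption (1) of Theorem~\ref{thm:des}.
They do not account for the designs found in \cite[Section~5]{GS} from Hoggar's lines, where the minors take three or four values.

\begin{question}
Can the missing equations for Hoggar's lines be obtained by applying Lemma~\ref{lem:key} to further matrices built from their Gram matrix?
\end{question}

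\end{document}
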